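\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\def\LL{\mathcal L}
\def\DD{\mathcal D}
\def\JJ{\mathcal J}
\def\HH{\mathcal H}
\def\eps{\varepsilon}

\begin{document}

\title[Lyapunov conditions and quantum relative entropy]
{Lyapunov conditions and exponential decay of quantum relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a quantum Markov semigroup with a faithful invariant state $\sigma$ such that
$\Tr\sigma^\theta<\infty$ for some $\theta<1$. We prove that relative entropy decays exponentially
if and only if the semigroup is mixing and $-\log\sigma$ is a Lyapunov function. No detailed
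balance, spectral gap or hypercontractivity is assumed. Exponential entropy decay follows for
driven-dissipative Bose--Hubbard models at arbitrary positive temperatures, uniformly in the
interaction, and for the Davies dynamics of the Bose--Hubbard model.
\end{abstract}

\maketitle

\section{Introduction and main results}

Relative entropy is a natural measure of the distance from an open quantum system to its steady
state: it controls the trace distance, and at thermal equilibrium it is proportional to the excess
free energy. Its decay is by now well understood for matrix algebras, but much less so for
interacting bosons. We first fix the setting.

Let $\HH$ be a separable Hilbert space. A state is a positive operator $\rho$ of trace one, and we
write $\rho(T)=\Tr\rho T$. The relative entropy is
$D(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)\in[0,\infty]$. Let $(\Phi_t)_{t\ge0}$ be a semigroup
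of channels, that is, of completely positive trace preserving maps, and let $\sigma$ be a faithful
invariant state. The semigroup is \emph{mixing} if $\|\Phi_t\rho-\sigma\|_1\to0$ for every state
$\rho$. It has \emph{exponential entropy decay} if there are $C,c>0$ such that
\begin{equation}\label{ED}
D(\Phi_t\rho\|\sigma)\le Ce^{-ct}D(\rho\|\sigma)\qquad\text{for all states $\rho$ and all $t\ge0$.}
\end{equation}
The case $C=1$ is the modified logarithmic Sobolev inequality \cite{KT}.

In finite dimension there are general estimates of this kind, with or without detailed balance
\cite{KT,GR,GG}. Their constants degenerate with the smallest eigenvalue of $\sigma$. In infinite
dimension three approaches are available. The first uses exact commutation relations, and applies to
Gaussian dynamics such as the Bose Ornstein--Uhlenbeck semigroup \cite{CM}. The second bounds the
contraction of entropy by the worst-case contraction of the trace distance \cite{HT}. It gives nothing for the damped
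harmonic oscillator, where distant coherent states stay almost orthogonal for as long as one wishes.
The third goes through hypercontractivity, see Gao and Wang \cite{GW1,GW2}. Becker, Rouz\'e and
Salzmann \cite{BRS2} developed it in infinite dimension under KMS detailed balance, and obtained
entropy decay for Bose--Hubbard Gibbs samplers with higher-order jumps. For samplers built on the
ordinary jumps $a_j,a_j^*$ they proved a spectral gap \cite{BRS1}.

These results leave out the standard non-equilibrium model of quantum optics: a Kerr cavity
\cite{DW}, or a Bose--Hubbard array of cavities, driven by a laser and damped by thermal baths.
In general it has no detailed balance and no explicit steady state. As far as we know, whether it
satisfies \eqref{ED} was open. We answer this question positively, by means of a characterization of
\eqref{ED} in terms of a drift condition of Foster--Lyapunov type \cite{MT}.

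Let $V\ge0$ be a self-adjoint operator which is comparable with $-\log\sigma$, in the sense that for
some $\alpha>0$ and $A\ge1$
\begin{equation}\label{comp}
\sigma(e^{\alpha V})\le A,\qquad \rho(-\log\sigma)\le A\,(1+\rho(V))\quad\text{for all states }\rho .
\end{equation}
The \emph{Lyapunov condition} asks for $t_0>0$, $\delta\in(0,1)$ and $b<\infty$ such that
\begin{equation}\label{lyap}
(\Phi_{t_0}\rho)(V)\le\delta\,\rho(V)+b\qquad\text{for all states }\rho .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{comp}.

1) If the semigroup is mixing and satisfies the Lyapunov condition \eqref{lyap}, then it has
exponential entropy decay.

2) Conversely, exponential entropy decay implies both mixing and \eqref{lyap}.
\end{theorem}

\begin{remark}\label{rem}
\begin{enumerate}
\item If $\Tr\sigma^\theta<\infty$ for some $\theta\in(0,1)$, then $V=-\log\sigma$ satisfies
\eqref{comp} with $\alpha=1-\theta$.
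\item In practice \eqref{lyap} comes from an inequality $\LL^*V\le-cV+b'$ for the generator in the
Heisenberg picture. Only a first moment is involved, and no rate of mixing is required.
\item Put $\Delta(\Gamma,t)=\sup\{\|\Phi_t\rho-\sigma\|_1:\rho\le\Gamma\sigma\}$. The constants
obtained in \eqref{ED} are uniform over any family of semigroups which share $\alpha,A,t_0,\delta,b$
and for which, for each $\Gamma$, $\Delta(\Gamma,t)\to0$ uniformly as $t\to\infty$.
\end{enumerate}
\end{remark}

The Lyapunov condition easily yields a weak entropy estimate, restricted to the states
$\rho\le\Gamma\sigma$. Restricted entropy inequalities play a similar intermediate role for
reversible diffusions, between Lyapunov functions and transportation inequalities \cite{CG,CGW}.
The main work here is Proposition \ref{restricted}, which turns the restricted estimate into a true
contraction, with constants independent of the dimension and of $\sigma$. Truncating a density is not
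possible when $\rho$ and $\sigma$ do not commute, so we work with tests and with Frenkel's
integral formula \cite{Fr,Je}. That formula was applied to contraction coefficients in \cite{HT,GW2}.

Section \ref{sec2} contains the applications, and Section \ref{sec3} the proof of Theorem \ref{main},
which does not depend on them. In Section \ref{sec4} we show that $C$ cannot in general be taken
equal to one.

\section{Corollaries and examples}\label{sec2}

\subsection*{Bosonic Lindblad equations}
Let $\HH$ be the Fock space of $m$ modes, with annihilation operators $a_1,\dots,a_m$ and
$N=\sum_ja_j^*a_j$. Let $\Pi_n$ be the projection onto the sector $\{N=n\}$. Its rank $d_n$ grows
polynomially, and $\Pi_0$ is the vacuum state. An operator has \emph{degree} $r$ if it maps sector
$n$ into sector $n+r$ for every $n$. We consider generators
$$
\LL\rho=-i[H+F,\rho]+\sum_k\DD[L_k]\rho,\qquad \DD[L]\rho=L\rho L^*-\tfrac12\{L^*L,\rho\}.
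$$
Here $H$ is Hermitian of degree $0$, and $F=\sum_j(f_ja_j^*+\bar f_ja_j)$ with $f\in\mathbb C^m$.
Each $L_k$ has degree $-1$, $0$ or $1$, finitely many of them are non-zero on each sector, and the
sum of $L_k^*L_k$ over those of degree $\pm1$ is at most $C(N+1)$.

The semigroup is defined by truncation. Compress $H$, $F$ and the $L_k$ to $\{N\le n\}$, and call
$\LL^{(n)}$ and $\Phi^{(n)}_t$ the resulting generator and semigroup. One has
$\LL^{(n)*}(N+1)^8\le C(N+1)^8$ uniformly in $n$. So if $\rho$ is supported on finitely many sectors,
$(\Phi_t^{(n)}\rho)(\Pi_n)=O(n^{-8})$, locally uniformly in $t$. For a state $Y$ on $\{N\le n\}$,
each term of $(\LL^{(n+1)}-\LL^{(n)})Y$ contains $\Pi_nY$ or $Y\Pi_n$, and the trace norm of this
difference is at most $Cn\,Y(\Pi_n)^{1/2}$. Duhamel's formula gives
$\|\Phi^{(n+1)}_t\rho-\Phi^{(n)}_t\rho\|_1=O(n^{-3})$, and the limit extends to a strongly
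continuous semigroup of channels $\Phi_t$. Every inequality on a generator below holds for the
truncations, uniformly in $n$. Its integrated form passes to the limit by Fatou's lemma.

\subsection*{Driven-dissipative bosons}
Let $0<\mu_j<\lambda_j$, let $K_l$ be finitely many Hermitian operators of degree $0$, and put
\begin{equation}\label{DD}
\LL=-i[H+F,\,\cdot\,]+\sum_{j=1}^m\big(\lambda_j\DD[a_j]+\mu_j\DD[a_j^*]\big)+\sum_l\DD[K_l].
\end{equation}
Thus each mode has its own bath, at its own positive temperature. The Hamiltonian $H$ can be a
Bose--Hubbard Hamiltonian with any hopping and with interactions of any sign and size. The $K_l$
describe dephasing.

\begin{corollary}\label{driven}
The semigroup generated by \eqref{DD} has a unique invariant state $\sigma$, which is faithful, and
it has exponential entropy decay. The constants in \eqref{ED} depend only on $m$, $(\lambda_j)$,
$(\mu_j)$ and $f$, and not on $H$ or on the $K_l$. With the same uniformity,
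$D(\Phi_t\rho\|\sigma)\le C'e^{-ct}(1+\rho(N))$.
\end{corollary}

\begin{proof}
We apply Theorem \ref{main} with $V=N$. No constant below depends on $H$ or $K_l$. Set
$$\Lambda_-=\sum_j\lambda_ja_j^*a_j,\quad \Lambda_+=\sum_j\mu_ja_j^*a_j,\quad \bar\mu=\sum_j\mu_j,\quad
\kappa=\min_j(\lambda_j-\mu_j),\quad \lambda=\min_j\lambda_j .$$

\emph{Step 1: drift.} The operator $F'=i[F,N]$ satisfies $F'\le\kappa N/4+4|f|^2/\kappa$. Put
$b=\bar\mu+4|f|^2/\kappa$, and choose $u>1$ such that $\lambda_j/u-\mu_j\ge3\kappa/4$ for all $j$. Then
\begin{align*}
\LL^*N&\le\Lambda_++\bar\mu-\Lambda_-+F'\le b-\kappa N/2,\\
\LL^*u^N&\le(u-1)\,u^{N/2}\big(\Lambda_++\bar\mu-u^{-1}\Lambda_-+u^{-1/2}F'\big)u^{N/2}\\
&\le(u-1)(b-\kappa N/2)u^N\le A-u^N
\end{align*}
for some $A\ge1$. The first inequality gives \eqref{lyap}. By the second, the time averages of
$\Phi_t\Pi_0$ stay in the compact set of states $\{\rho(u^N)\le A\}$. Any limit point is an invariant
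state $\sigma$ with $\sigma(u^N)\le A$.

\emph{Step 2: absorbing the drive.} Let $G=-iH-\frac12(\Lambda_-+\Lambda_++\sum_lK_l^2)$ and
$$
\LL_0\rho=G\rho+\rho G^*+\sum_lK_l\rho K_l,\quad
\JJ_-\rho=\frac12\sum_j\lambda_ja_j\rho a_j^*,\quad
\JJ_+\rho=\frac12\sum_j\mu_ja_j^*\rho a_j .
$$
With $B_j=\sqrt{\lambda_j/2}\,(a_j+2if_j/\lambda_j)$ and
$C_j=\sqrt{\mu_j/2}\,(a_j^*+2i\bar f_j/\mu_j)$, expanding the products gives
$$
\LL\rho=(\LL_0+\JJ_-+\JJ_+)\rho+\sum_j(B_j\rho B_j^*+C_j\rho C_j^*)-c_0\rho,
$$
where $c_0=\bar\mu+2\sum_j|f_j|^2(\lambda_j^{-1}+\mu_j^{-1})$. Dropping positive terms from the
Dyson series, we get
\begin{equation}\label{dom}
\Phi_t\rho\ge e^{-c_0t}e^{t(\LL_0+\JJ_\pm)}\rho\qquad(\rho\ge0).
\end{equation}
In the $n$-th truncation, $G$ has the additional term $\frac12(\Lambda_++\bar\mu)\Pi_n$. The
evolution with $\JJ_-$ does not see it if it starts below sector $n$, and it has the favourable sign
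in the next computation.

On functions of $N$ we have
$$
(\LL_0+\JJ_+)w(N)=\tfrac12\Lambda_+w(N-1)-(\Lambda_-+\Lambda_+)w(N).
$$
Let $y_0=0$ and $y_t'=\frac12\min_j\mu_j-2y_t\max_j\lambda_j$. Then $y_0^N=\Pi_0$ and
$\partial_ty_t^N\le(\LL_0+\JJ_+)y_t^N$. So with $y=y_1\in(0,1)$, \eqref{dom} gives
\begin{equation}\label{spread}
\Phi_1\Pi_0\ge e^{-c_0}y^N .
\end{equation}

Now let $\Theta_t=e^{t(\LL_0+\JJ_-)}$. It does not increase the trace, and
$$
(\LL_0+\JJ_-)^*w(N)=\tfrac12\Lambda_-w(N-1)-(\Lambda_-+\Lambda_+)w(N).
$$
The right side is at most $-\frac\lambda2w(N)$ for $w(N)=1-\Pi_0$, and it is nonnegative for
$w(N)=4^{-N}$. If $\rho(N)\le E$, it follows that
$$
\Tr(1-\Pi_0)\Theta_t\rho\le e^{-\lambda t/2},\qquad
v_t:=\Tr\Pi_0\Theta_t\rho\ge4^{-E}-e^{-\lambda t/2}.
$$
By Cauchy--Schwarz, $\|\Theta_t\rho-v_t\Pi_0\|_1\le2e^{-\lambda t/4}$. Put $v=4^{-E}/2$. For
$t\ge t(E)$ we have $v_t\ge v$. Multiplying the right side of \eqref{dom} by $v/v_t$, we obtain
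\begin{equation}\label{minor}
\Phi_t\rho\ge e^{-c_0t}(v\,\Pi_0+R),\qquad R=R^*,\quad\|R\|_1\le2e^{-\lambda t/4}.
\end{equation}

\emph{Step 3: a lower bound on the steady state.} Use \eqref{minor} for $\rho=\sigma$ and apply
$\Phi_1$. By \eqref{spread},
$\sigma\ge e^{-c_0t}(ve^{-c_0}y^N-2e^{-\lambda t/4})$ for all large $t$. No single one of these
bounds shows that $\sigma$ is faithful, but they can be integrated. Put $s=4e^{-(c_0+\lambda/4)t}$
and $\theta=\lambda/(4c_0+\lambda)$. For some $c_1,s_1>0$,
$$
\sigma+s\ge c_1s^{1-\theta}y^N+s/2\qquad(0<s\le s_1).
$$
Inversion reverses the operator order, so in the sense of quadratic forms
\begin{align*}
-\log\sigma=\int_0^\infty\Big(\frac1{\sigma+s}-\frac1{1+s}\Big)ds
&\le\int_0^{s_1}\frac{ds}{c_1s^{1-\theta}y^N+s/2}+\log\Big(1+\frac1{s_1}\Big)\\
&=\frac2\theta\log\Big(1+\frac{s_1^\theta\,y^{-N}}{2c_1}\Big)+\log\Big(1+\frac1{s_1}\Big).
\end{align*}
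The right side is at most a constant times $1+N$. It is finite on a dense set of vectors, so
$\sigma$ is faithful, and \eqref{comp} holds after increasing $A$.

\emph{Step 4: mixing.} Let $\rho\le\Gamma\sigma$ and $X=\rho-\sigma$, and suppose $\|X\|_1\ge\eps$. We have
$$\Tr\Pi_n|X|\le d_n^{1/2}\|\Pi_nX\|_2\le2(d_n\Gamma Au^{-n})^{1/2}.$$
So the normalized positive and negative parts $\rho_\pm$ of $X$ satisfy
$\rho_\pm(N)\le E$, with $E=E(\Gamma,\eps)$. By \eqref{minor},
$$
\|\Phi_t\rho_+-\Phi_t\rho_-\|_1\le2-e^{-c_0t}(2v-8e^{-\lambda t/4}).
$$
Hence $\|\Phi_tX\|_1\le\zeta\|X\|_1$ for some $t$ and $\zeta<1$ depending on $\Gamma$ and $\eps$.
Since $\Phi_t\rho\le\Gamma\sigma$, this can be repeated until the norm falls below $\eps$. Thus
$\Delta(\Gamma,t)\to0$, uniformly in $H$ and $K_l$. The states dominated by a multiple of the
faithful state $\sigma$ are dense. So the semigroup is mixing and $\sigma$ is unique.

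Theorem \ref{main} and Remark \ref{rem}(3) now apply. The last assertion follows from
$D(\rho\|\sigma)\le\rho(-\log\sigma)$ and \eqref{comp}.
\end{proof}

\subsection*{Gibbs states and Davies generators}
For a Gibbs state one can take the energy for $V$ in Theorem \ref{main}.

\begin{corollary}\label{gibbs}
Let $\sigma=e^{-\beta H}/\Tr e^{-\beta H}$, where $H\ge0$ and $\Tr e^{-\beta'H}<\infty$ for some
$\beta'<\beta$. A mixing semigroup which preserves $\sigma$ has exponential entropy decay if and only
if \eqref{lyap} holds with $V=H$.
\end{corollary}

As an example, take the Bose--Hubbard Hamiltonian
$$H=H_1+H_2,\qquad H_1=\sum_{j,k}h_{jk}a_j^*a_k,\qquad H_2=\sum_jU_j\,a_j^{*2}a_j^2,$$
with $h$ Hermitian and $U_j>0$. Its spectral projections $P_E$ commute with $N$. Put
$B(\omega)=\sum_EP_{E+\omega}BP_E$ and $\gamma(\omega)=\min(1,e^{-\beta\omega})$. The Davies
generator \cite{Da} with Metropolis rates is
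\begin{equation}\label{davies}
\LL=-i[H,\,\cdot\,]+\sum_{j=1}^m\ \sum_{B\in\{a_j,a_j^*\}}\ \sum_\omega\gamma(\omega)\,\DD[B(\omega)].
\end{equation}

\begin{corollary}\label{cordavies}
For every $\beta>0$, the semigroup generated by \eqref{davies} has exponential entropy decay
towards the Gibbs state $\sigma$.
\end{corollary}

\begin{proof}
Since $\sum_\omega B(\omega)^*B(\omega)=\sum_EP_EB^*BP_E$, the generator is of the form described at
the beginning of this section. The relation $\gamma(\omega)=e^{-\beta\omega}\gamma(-\omega)$ shows
that each truncation preserves the compression of $\sigma$. So $\sigma$ is invariant.

We have $\LL^*H=\sum\gamma(\omega)\,\omega\,B(\omega)^*B(\omega)$. Use $\gamma(\omega)\omega\le\omega$
when $B=a_j$, and $\gamma(\omega)\omega\le1/\beta$ when $B=a_j^*$. As
$\sum_ja_j^*[H,a_j]=-H-H_2$ and $H_2$ grows quadratically in $N$, we get
$$
\LL^*H\le\sum_EP_E\big(-H-H_2+(N+m)/\beta\big)P_E\le-H+b .
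$$
This gives \eqref{lyap} for $H-\inf H$. It remains to prove mixing.

Here $\Phi_t$ preserves the degree. On each sector $n\ge1$ the sum of $L_k^*L_k$ over the lowering
jumps is at least some $c_n>0$, because $\gamma>0$. So for $Y\ge0$ of degree $0$, the weights
$p_n=\Tr\Pi_n\Phi_tY$ satisfy $p_n'\ge c_{n+1}p_{n+1}-C(n+1)p_n$. Therefore
\begin{equation}\label{vac}
\Tr\Pi_0\Phi_1Y>0\qquad\text{if $Y\ge0$ has degree $0$ and $Y\ne0$.}
\end{equation}
By density and by taking adjoints, it is enough to show $\Phi_tX\to0$ in two cases: $X=\rho-\sigma$
with $\rho$ a state of degree $0$ on finitely many sectors, and $X$ of degree $r>0$ on finitely many
sectors. In both cases $X$ is a linear combination of states in one of the compact invariant sets
$\{\rho\le\Gamma\sigma\}$. So $(\Phi_kX)_{k\ge0}$ has a limit point $Y$, and
$\|\Phi_1Y\|_1=\|Y\|_1=\lim_t\|\Phi_tX\|_1$.

Suppose $Y\ne0$. In the first case $Y$ is Hermitian and traceless. By \eqref{vac}, $\Phi_1Y_+$ and
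$\Phi_1Y_-$ dominate a common positive multiple of $\Pi_0$, so $\|\Phi_1Y\|_1<\|Y\|_1$. In the second
case $\Phi_1Y=(1-\Pi_0)\Phi_1Y$. Cauchy--Schwarz in a Kraus representation, followed by \eqref{vac}, gives
$$\|\Phi_1Y\|_1^2\le\Tr\big[(1-\Pi_0)\Phi_1|Y^*|\big]\,\Tr|Y|<\|Y\|_1^2 .$$
Both conclusions are absurd, so $Y=0$.
\end{proof}

\begin{remark}
Corollary \ref{cordavies} cannot be deduced from hypercontractivity. For one mode,
$\Phi_t^*\Pi_n\ge e^{-(2n+1)t}\Pi_n$, while $-\log\sigma(\Pi_n)$ grows like $n^2$. So $\Phi_t^*$ is
unbounded from $L^p(\sigma)$ to $L^q(\sigma)$ for all $t$ and all $p<q$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec3}

\subsection{Several lemmas}
A \emph{test} is an operator $0\le T\le1$. Given a state $\rho$, write $X=\rho-\sigma$, and for $p>0$ put
$$
x(p)=\sup\{|\Tr XT|:\ T\text{ a test},\ \sigma(T)\le p\}.
$$
The function $x$ is nondecreasing, $x(sp)\le s\,x(p)$ for $s\ge1$, and $x(p)=\frac12\|X\|_1\le1$ for
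$p\ge1$. Define
$$
\psi(x,p)=\frac{x^2}{x+p},\qquad z(p)=\psi(x(p),p),\qquad S(\rho)=\sum_{k\ge0}z(2^{-k}).
$$
The first lemma says that one test at each dyadic scale determines the relative entropy up to a constant factor.

\begin{lemma}\label{lem1}
For every state $\rho$,
$$\tfrac1{28}\,D(\rho\|\sigma)\le S(\rho)\le64\,D(\rho\|\sigma).$$
If $\rho\le\Gamma\sigma$ with $\Gamma\ge2$, then $D(\rho\|\sigma)\le4\|\rho-\sigma\|_1\log\Gamma$.
\end{lemma}

\begin{proof}
Let $h_\pm(s)=\Tr(\pm X-s\sigma)_+$. Frenkel's formula \cite{Fr}, extended to infinite dimension in
\cite[Theorem 1]{Je}, reads after a change of variable
$$
D(\rho\|\sigma)=\int_0^\infty\frac{h_+(s)}{1+s}\,ds+\int_0^1\frac{h_-(s)}{1-s}\,ds .
$$
Put $h(s)=\max(h_+(s),h_-(s))=\sup_T(|\Tr XT|-s\,\sigma(T))$ and $J=\int_0^\infty h(s)\,ds/(1+s)$.
The function $h_-$ is convex and vanishes for $s\ge1$, so $h_-(s)/(1-s)$ is nonincreasing. The second
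integral is thus at most twice its part over $[0,\frac12]$, hence at most $6J$. Consequently
$$J\le D(\rho\|\sigma)\le7J.$$
If $\rho\le\Gamma\sigma$ with $\Gamma\ge2$, then $h(s)=0$ for $s\ge\Gamma-1$. As $h\le\frac12\|X\|_1$, the
last assertion follows.

Write $p_k=2^{-k}$, $x_k=x(p_k)$, $s_k=2x_k/p_k$ and $s_{-1}=0$. Then $s_{k-1}\le s_k\le2s_{k-1}$ for
$k\ge1$. A test with $p_j/2<\sigma(T)\le p_j$ satisfies $|\Tr XT|-s\,\sigma(T)\le x_j-sp_j/2$, and
this is nonpositive if $s\ge s_j$. So $h\le x_k$ on $[s_{k-1},s_k)$, and $h=0$ beyond $\sup_ks_k$. Therefore
$$
J\le x_0s_0+\sum_{k\ge1}x_k\frac{s_k-s_{k-1}}{1+s_{k-1}}
\le2x_0^2+\sum_{k\ge1}x_k\frac{s_k/2}{1+s_k/2}\le4S(\rho).
$$
In the other direction, fix $l\in\mathbb Z$ and consider the $k$ with $2^l<x_k/p_k\le2^{l+1}$. From
$x_k\le h(2^{l-1})+2^{l-1}p_k$ we get $p_k\le2^{1-l}h(2^{l-1})$. So these $p_k$ add up to at most
$2^{2-l}h(2^{l-1})$, and their contribution to $S(\rho)$ is at most
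$$
2^{2-l}h(2^{l-1})\,\frac{4^{l+1}}{1+2^{l+1}}\le64\int_{2^{l-2}}^{2^{l-1}}\frac{h(s)}{1+s}\,ds .
$$
Summing over $l$ gives $S(\rho)\le64J$.
\end{proof}

Next we estimate a test which is almost constant outside a subspace of very small weight. No
commutation between $\rho$, $\sigma$, $T$ and $Q$ is assumed.

\begin{lemma}\label{lem2}
Let $0<q\le p\le1$ and $0<\eta\le1$. Let $T$ be a test and $Q$ a projection such that
$$\sigma(T)\le p,\qquad\sigma(1-Q)\le q,\qquad\|Q(T-\sigma(T))Q\|\le\eta .$$
Then, for every state $\rho$,
$$
\psi(|\Tr XT|,p)\le37^2\big(\eta\,z(p/\eta)+z(q)\big).
$$
\end{lemma}

\begin{proof}
Write $z=z(q)$, $Q^\perp=1-Q$ and $T=T_0+Y+T_1$, where $T_0=QTQ$ and $T_1=Q^\perp TQ^\perp$. We have
$\sigma(T_1)\le q$, so $|\Tr XT_1|\le x(q)$. Since $T_0\le2T+2T_1$, we also have $\sigma(T_0)\le4p$. Put
$w=|\Tr XT_0|$. We claim that
\begin{equation}\label{off}
|\Tr XT|\le2w+16\sqrt{pz}+6z .
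\end{equation}

Suppose first that $x(q)\le q$, so that $x(q)\le\sqrt{2qz}$. With $u=\sqrt{q/p}$, the operators
$$T_\pm=(uQ\pm Q^\perp)T(uQ\pm Q^\perp)=u^2T_0\pm uY+T_1$$
are tests, and $\sigma(T_+)+\sigma(T_-)\le10q$. Hence $|\Tr XY|\le x(10q)/u\le10\sqrt{2pz}$, and
\eqref{off} follows.

Suppose now that $x(q)>q$, so that $q<x(q)\le2z$. Then $\sigma(T_1)\le2z$, $\rho(T_1)\le4z$ and
$\rho(T_0)\le4p+w$. By Cauchy--Schwarz,
\begin{align*}
|\rho(Y)|&\le2\sqrt{\rho(T_0)\rho(T_1)}\le8\sqrt{pz}+w+4z,\\
|\sigma(Y)|&\le2\sqrt{\sigma(T_0)\sigma(T_1)}\le6\sqrt{pz},
\end{align*}
and \eqref{off} follows again. In both cases $x(q)\le\sqrt{2pz}+2z$.

We now bound $w$. If $p\le\eta$, then $T_0/(2\eta)$ is a test of weight at most $2p/\eta$, so
$w\le4\eta\,x(p/\eta)$. If $p>\eta$, write $T_0=\sigma(T)Q+R$ with $\|R\|\le\eta$. As $\Tr X=0$,
$$w\le|\Tr XQ^\perp|+\eta\|X\|_1\le x(q)+2\eta\,x(p/\eta).$$
Inserting these bounds in \eqref{off}, we find
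$$
|\Tr XT|\le8\eta\,x(p/\eta)+19\sqrt{pz}+10z\le37\max\big(\eta\,x(p/\eta),\sqrt{pz},z\big).
$$
The function $\psi(\cdot,p)$ is increasing and $\psi(37x,p)\le37^2\psi(x,p)$. Finally
$\psi(\eta\,x(p/\eta),p)=\eta\,z(p/\eta)$, $\psi(\sqrt{pz},p)\le z$ and $\psi(z,p)\le z$.
\end{proof}

Let $\Phi$ be a channel with $\Phi\sigma=\sigma$. The restricted inequality with constant $\eps>0$ is
\begin{equation}\label{R}
D(\Phi\rho\|\sigma)\le\eps\log\Gamma\qquad\text{for all $\Gamma\ge2$ and all states $\rho\le\Gamma\sigma$.}
\end{equation}
It produces the projections required in Lemma \ref{lem2}.

\begin{lemma}\label{lem3}
Assume \eqref{R}. Let $M\ge2$, $0<p\le1$, and let $T$ be a test with $\sigma(T)\le p$. Then there is a
projection $Q$ such that
$$\sigma(1-Q)\le(p/2)^M,\qquad\|Q(\Phi^*T-\sigma(T))Q\|\le11\sqrt{\eps M}.$$
\end{lemma}

\begin{proof}
Put $\ell=\log(2/p)$ and $\Gamma=8(2/p)^M$, so that $\log\Gamma\le3M\ell$. Let $\rho\le\Gamma\sigma$ and
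$r=(\Phi\rho)(T)-\sigma(T)$. Apply data processing to the measurement $\{T,1-T\}$, and then the
variational formula for classical entropy. For every real $\theta$,
$$
D(\Phi\rho\|\sigma)\ge\theta r-\sigma(T)(e^\theta-1-\theta)\ge\theta r-\tfrac12p\,\theta^2e^{|\theta|}.
$$
Take $\theta=r\ell/2$. Since $|r|\le1$ and $p\,\ell e^{\ell/2}=2\ell e^{-\ell/2}\le2$, the right side
is at least $r^2\ell/4$. So \eqref{R} gives $|r|\le\tau:=\sqrt{12\eps M}$.

Let $Z_\pm=\pm(\Phi^*T-\sigma(T))$, and note that $\sigma(Z_\pm)=0$. Consider
$$g(\varphi,W)=\varphi(Z_\pm-W)+\Gamma\sigma(W).$$
Here $W$ runs over the bounded positive operators, and $\varphi$ over the weak$^*$ compact convex set
of all positive unital functionals on $B(\HH)$. The function $g$ is affine and continuous in each
variable, so $\inf_W\sup_\varphi g=\sup_\varphi\inf_Wg$ by the minimax theorem \cite{Si}. The
infimum over $W$ is $-\infty$ unless $\varphi\le\Gamma\sigma$. In that case $\varphi$ is normal, and the
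infimum is $\varphi(Z_\pm)\le\tau$. Hence there are $W_\pm\ge0$ with
$$Z_\pm-W_\pm\le2\tau-\Gamma\sigma(W_\pm).$$
In particular $Z_\pm\le2\tau+W_\pm$. Applying $\sigma$ gives $(\Gamma-1)\sigma(W_\pm)\le2\tau$.
Let $Q$ be the spectral projection of $W_++W_-$ for $[0,\tau]$. Then $QZ_\pm Q\le3\tau$, and by
Markov's inequality $\sigma(1-Q)\le4/(\Gamma-1)\le(p/2)^M$.
\end{proof}

\begin{proposition}\label{restricted}
There is a universal constant $C_0$ such that \eqref{R} implies
$$D(\Phi\rho\|\sigma)\le C_0\,\eps^{1/3}D(\rho\|\sigma)\qquad\text{for all states }\rho.$$
\end{proposition}

\begin{proof}
By data processing we may assume $\eps\le32^{-3}$. Choose an even integer
$M\in[\eps^{-1/3},2\eps^{-1/3}]$, and an integer power of two
$\eta\in[11\sqrt{\eps M},22\sqrt{\eps M}]$. Then $\eta\le32\eps^{1/3}\le1$. Let $\tilde z$ be the
function $z$ associated with $\Phi\rho$.

For a test $T$, the operator $\Phi^*T$ is a test of the same weight, and
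$\Tr(\Phi\rho-\sigma)T=\Tr X\Phi^*T$. Lemmas \ref{lem3} and \ref{lem2} therefore give
$$
\tilde z(2^{-k})\le37^2\big(\eta\,z(2^{-k}/\eta)+z(2^{-j})\big)
\qquad\text{whenever }0\le k\le j\le M(k+1).
$$
The gain comes from the freedom in $j$. Average this inequality over the $M(k+1)/2$ integers
$j\in(M(k+1)/2,\,M(k+1)]$, and then sum over $k$. A given $j$ receives the total weight
$$
\frac2M\sum_{j/M\le n<2j/M}\frac1n\le\frac2M .
$$
Moreover $\sum_{i\ge1}z(2^i)\le x(1)^2\le2z(1)$, so $\sum_{k\ge0}z(2^{-k}/\eta)\le3S(\rho)$. Thus
$$S(\Phi\rho)\le37^2(3\eta+2/M)\,S(\rho),$$
and Lemma \ref{lem1} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}
Fix $\eps>0$ with $C_0\eps^{1/3}\le1/2$. We show that $\Phi_t$ satisfies \eqref{R} for large $t$.

Let $\rho\le\Gamma\sigma$. By Jensen's inequality and \eqref{comp}, $\alpha\rho(V)\le\log(A\Gamma)$.
Iterating \eqref{lyap} and using \eqref{comp} again, we get
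$$
D(\Phi_{nt_0}\rho\|\sigma)\le(\Phi_{nt_0}\rho)(-\log\sigma)
\le A\Big(1+\delta^n\rho(V)+\frac b{1-\delta}\Big)\le B\,(1+\delta^n\log\Gamma),
$$
where $B$ depends only on $\alpha,A,\delta,b$. Choose $n$ with $B\delta^n\le\eps/2$, and put
$\Gamma_0=\max(2,e^{2B/\eps})$. By data processing, the inequality in \eqref{R} holds for $\Phi_t$
whenever $t\ge nt_0$ and $\Gamma\ge\Gamma_0$.

Now let $2\le\Gamma\le\Gamma_0$. Since $\Phi_t\rho\le\Gamma\sigma$, Lemma \ref{lem1} gives
$$D(\Phi_t\rho\|\sigma)\le4\Delta(\Gamma_0,t)\log\Gamma.$$
The set of states $\{\rho\le\Gamma_0\sigma\}$ is compact in trace norm, and the $\Phi_t$ are
contractions. So mixing implies $\Delta(\Gamma_0,t)\to0$. Pick $t_1\ge nt_0$ with $t_1>0$ and
$4\Delta(\Gamma_0,t_1)\le\eps$. Then $\Phi_{t_1}$ satisfies \eqref{R}, and by Proposition
\ref{restricted} it divides the relative entropy by at least two. This proves \eqref{ED} with $C=2$
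and $c=(\log2)/t_1$. The choice of $t_1$ also proves Remark \ref{rem}(3).

\subsection{Proof of Theorem \ref{main}(2)}
The states of finite relative entropy are dense, so \eqref{ED} and Pinsker's inequality imply mixing.
Measuring $V$ and using the classical variational formula, we have
$\alpha\rho(V)\le D(\rho\|\sigma)+\log A$ for every state. Hence
$$
\alpha\,(\Phi_t\rho)(V)\le Ce^{-ct}D(\rho\|\sigma)+\log A\le CAe^{-ct}(1+\rho(V))+\log A .
$$
This is \eqref{lyap} as soon as $CAe^{-ct}<\alpha$. \qed

\section{Some further remarks}\label{sec4}

\subsection{The prefactor cannot be removed}
Under the hypotheses of Corollary \ref{driven}, contraction may begin only after a delay. In
particular the modified logarithmic Sobolev inequality can fail.

\begin{proposition}
For every $t>0$ there is a generator of the form \eqref{DD}, on two modes, such that
$$\sup_{0<D(\rho\|\sigma)<\infty}\frac{D(\Phi_t\rho\|\sigma)}{D(\rho\|\sigma)}=1.$$
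\end{proposition}

\begin{proof}
Take $H=F=0$, $\lambda_1=\lambda_2=1$, $\mu_1=1/2$ and $\mu_2=\eps:=8^{-3e^t}$. With $\ell_k=k!$, use the
single operator
$$K=\sum_{k\ge1}\big(|\ell_k,0\rangle\langle0,\ell_k|+|0,\ell_k\rangle\langle\ell_k,0|\big).$$
Diagonal states evolve as a Markov chain on $\mathbb N^2$, so $\sigma$ is diagonal. The chain consists
of two linear birth and death processes, together with exchanges
$(\ell_k,0)\leftrightarrow(0,\ell_k)$ at rate one.

Put $s_k=\sigma(\ell_k,0)$. For $i\ge1$, the total jump rates at $(i,0)$ and $(0,i)$ are at most
$4i$. The balance equations, and Step 1 in the proof of Corollary \ref{driven}, give
$$
8^{-\ell_k}\sigma(0,0)\le s_k\le Au^{-\ell_k},\qquad\sigma(0,\ell_k)\ge s_k/(4\ell_k).
$$
In particular $\sum_{j\ge k}s_j\le2s_k$ for large $k$. Let $\pi$ be the second marginal of $\sigma$.
Balancing the fluxes into and out of $\mathbb N\times\{0,\dots,n\}$ gives
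$\pi(n+1)\le\eps\pi(n)+\sum_{\ell_j>n}s_j$. So $\pi(n)\le\eps^{n-\ell_{k-1}}+4s_k$ for
$n\ge\ell_{k-1}$. By the choice of $\eps$, the interval $I_k=[e^{-t}\ell_k/2,\ell_k]$ satisfies
$\pi(I_k)\le C\ell_ks_k$ for large $k$.

Start the chain from the point mass $\rho_k$ at $(0,\ell_k)$. Until the first exchange, the second
coordinate is a linear birth and death process. After division by $\ell_k$, such a process converges
in probability to $s\mapsto e^{-(1-\eps)s}$, uniformly on $[0,t]$. The time it spends in
$\{0,\ell_1,\ell_2,\dots\}$ thus tends to zero. So with probability tending to one there is no
exchange, and the second coordinate lies in $I_k$ at time $t$. Consequently
$$
D(\Phi_t\rho_k\|\sigma)\ge(1-o(1))\log\frac1{C\ell_ks_k}-\log2,\qquad
D(\rho_k\|\sigma)\le\log\frac{4\ell_k}{s_k}.
$$
Since $\log(1/s_k)\ge\ell_k\log u-\log A$, the ratio tends to one.
\end{proof}

\subsection{Limits of the results}
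The constants in Corollaries \ref{driven} and \ref{cordavies} depend on the number of modes. The
assumption $\mu_j>0$ is needed for faithfulness: at zero temperature the driven harmonic oscillator
has a pure steady state. We do not prove that one can take $C=1$ in Corollary \ref{cordavies}, and we
do not treat the complete version of \eqref{ED}, in which a reference system is present.

\end{document}
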